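\documentclass[aps,twocolumn,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb,hyperref}

\begin{document}

\title{An Upper Bound on Dark Matter Forces in Muonic Atoms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive an upper bound on the Lamb shift that the exchange of light dark matter can induce in muonic atoms. It holds for any number of dark particles, of any spin and with any interactions among themselves, coupled through scalar operators to muons and to gluons or light quarks. Spectral positivity ties the shift to the muon anomalous magnetic moment and to the decay $K_L\to\pi^0+$invisible, and the inequality is optimal for these two inputs. We evaluate it with leading-order chiral amplitudes. For dark matter of mass 9~MeV or more, invisible states below 260~MeV shift the $2S$--$2P$ splitting of muonic hydrogen by less than $3.6\times10^{-4}$~meV. This is 75 times below the limit from the latest hydrogen spectroscopy, and 850 times below the shift claimed in a proposed dark matter solution of the proton radius puzzle.
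\end{abstract}


\maketitle

\section{Introduction}

Dark matter (DM) with a mass in the MeV range deposits very little energy in nuclear collisions, so it is natural to look for its virtual effects. The exchange of a pair of light particles produces a ``quantum'' force between Standard Model (SM) fermions~\cite{Feinberg,Fichet,Brax}. Muonic atoms are small enough to feel such a force. Perelstein and San~\cite{PS} proposed that it explains the proton charge radius puzzle~\cite{Pohl}. In their model a 9~MeV DM particle shifts the $2S$--$2P$ splitting of muonic hydrogen ($\mu$H) by $\Delta E_L=-0.307(56)$~meV, and a mediator accounts for the muon $g-2$ anomaly. The predicted shift depends quadratically on a short-distance cutoff.

Both anomalies have since faded. The $2S$--$6P$ transition in ordinary hydrogen gives $r_p=0.8406(15)$~fm~\cite{Maisenbacher}, in agreement with the muonic value $0.84060(39)$~fm~\cite{Pachucki}. The $\mu$H splitting changes by $8.79$~meV per fm of $r_p$, so any new muon-specific force obeys
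\begin{equation}
|\Delta E_L|<0.027~{\rm meV}\qquad(2\sigma).
\label{direct}
\end{equation}
The muon anomalous magnetic moment now differs from the SM prediction by $\Delta a_\mu=38(63)\times10^{-11}$~\cite{FNAL,WP25}. However, Eq.~(\ref{direct}) still allows a new force to bias the muonic radius by eight times its quoted error. It also leaves open how large a DM force can be.

In this paper, we answer this question for a broad class of dark sectors. The key observation is that the muon--nucleon force is an off-diagonal element of a positive matrix of spectral densities. One diagonal element is limited by $a_\mu$. The other is the rate for producing the exchanged states from hadrons. Since DM is invisible, that rate is limited by kaon decays with missing energy. The resulting bound needs no model of the dark sector and no measurement of $r_p$. For the DM mass of Ref.~\cite{PS} it improves on Eq.~(\ref{direct}) by a factor of 75. We also show, without using kaon data, that the benchmark point of Ref.~\cite{PS} cannot produce the shift attributed to it.

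Several ingredients are known. Forces from a single mediator in muonic atoms, and their interplay with $a_\mu$ and other data, were studied in Refs.~\cite{TSY,Liu,Frugiuele,Delaunay22} and recently in Refs.~\cite{Huang,Burger}. Banks and McCullough~\cite{Banks} described general fifth forces by one positive spectral function. Kaon decays were used to constrain hadrophilic DM in Refs.~\cite{Batell,Cox}, and the chiral amplitudes for scalar emission are given in Refs.~\cite{LS,Delaunay25}. What we add is a bound on the muon--nucleon force, whose spectral density has no definite sign, that is valid for an arbitrary dark spectrum. We also give a version that survives arbitrary flavor-violating couplings.

\section{Model}

We consider a dark sector described by a local, unitary, Lorentz-invariant field theory. It couples to the SM through Hermitian scalar operators ${\cal O}_\mu$ and ${\cal O}_N$,
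\begin{equation}
{\cal L}_{\rm int}=-{\cal O}_\mu\,\bar\mu\mu-{\cal O}_N\,(\bar pp+\bar nn).
\label{Lint}
\end{equation}
We work to second order in these couplings and to all orders in the dark interactions. The two-point functions are then all that matters. Their spectral densities are
\begin{equation}
\rho_{ij}(q^2)=(2\pi)^3\sum_n\delta^4(q-p_n)\langle0|{\cal O}_i|n\rangle\langle n|{\cal O}_j|0\rangle ,
\label{rho}
\end{equation}
with $i,j=\mu,N$. A stable scalar of mass $m$ with couplings $g_i$ has $\rho_{ij}=g_ig_j\delta(s-m^2)$.

From now on the sum in Eq.~(\ref{rho}) runs over \emph{invisible} states, whose particles all escape detection. For any CPT-invariant set of states, $\rho_{ij}$ is a real symmetric Gram matrix. Therefore\footnote{Delta functions are allowed. Inequalities between densities are understood with respect to the measure $(\rho_{\mu\mu}+\rho_{NN})\,ds$.}
\begin{equation}
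\rho_{\mu\mu}\ge0,\quad\rho_{NN}\ge0,\quad\rho_{\mu N}^2\le\rho_{\mu\mu}\,\rho_{NN}.
\label{pos}
\end{equation}
By the DM force we mean the contribution of invisible states that contain DM particles $\chi$. We assume that $\chi$ is stabilized by a symmetry, so these states start at $\sqrt s=2m_\chi$. A mediator that decays to DM appears as a peak in $\rho_{ij}$ and is included.

The nucleon coupling must originate from quarks or gluons. We take it to come from a dark operator ${\cal O}$ coupled to $G^a_{\mu\nu}G^{a\mu\nu}$, to $\bar uu+\bar dd$, or to both. These couplings act as local rescalings of the QCD scale and of the average light quark mass,
\begin{equation}
\Lambda_{\rm QCD}\to\Lambda_{\rm QCD}(1+c_g{\cal O}),\quad\hat m\to\hat m(1+c_q{\cal O}).
\label{portal}
\end{equation}
The Feynman--Hellmann theorem and dimensional analysis give
\begin{equation}
{\cal O}_N=\left[c_g(m_N-\sigma_{\pi N}-\sigma_s)+c_q\sigma_{\pi N}\right]{\cal O},
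\label{ON}
\end{equation}
where $\sigma_{\pi N}$ and $\sigma_s$ are the nucleon sigma terms. We assume $c_gc_q\ge0$, which includes either coupling alone. This and our other assumptions are collected in the Conclusions.

The model of Ref.~\cite{PS} is the special case ${\cal O}_\mu=gX$, ${\cal O}_N=g'X'$. Here $X$ and $X'$ are real scalars, coupled to a Dirac fermion $\chi$ by $-(yX+y'X')\bar\chi\chi$. Its benchmark point is $m_\chi=9$~MeV, $m_X=25$~MeV, $m_{X'}=45$~MeV, $g=4.5\times10^{-4}$, $g'=0.01$ and $y=y'=0.5$. We neglect its small coupling to neutrinos.

\section{Results}

\begin{table}[t]
\centering
\begin{tabular}{|c|c|c|c|c|}
\hline
$m_\chi$ (MeV) & $L$ (MeV) & $10^4\,\hat g_\mu$ & $|\Delta E_L|$ (meV) & $|\delta r_p|$ (fm)\\ \hline
any & $1.72\cdot10^{-3}$ & 3.02 & $1.6\cdot10^{-2}$ & $1.8\cdot10^{-3}$\\
$\ge2.5$ & $3.15\cdot10^{-4}$ & 3.07 & $2.9\cdot10^{-3}$ & $3.3\cdot10^{-4}$\\
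$\ge5$ & $1.01\cdot10^{-4}$ & 3.19 & $9.6\cdot10^{-4}$ & $1.1\cdot10^{-4}$\\
$\ge9$ & $3.51\cdot10^{-5}$ & 3.38 & $3.6\cdot10^{-4}$ & $4.1\cdot10^{-5}$\\ \hline
\multicolumn{3}{|c|}{Spectroscopy, Eq.~(\ref{direct})} & $2.7\cdot10^{-2}$ & $3.1\cdot10^{-3}$\\ \hline
\end{tabular}
\caption{Upper bounds, rounded up, on the $\mu$H Lamb shift from invisible states with $2m_\chi\le\sqrt s\le260$~MeV, and on the resulting bias in $r_p$. Each bound is the product $L\hat g_\mu\hat g_N$, with $\hat g_N=2.95\times10^{-5}$.}
\label{tab}
\end{table}

Let $\Delta E_L$ denote the shift of $E_{2S}-E_{2P}$ from invisible states with $2m_\chi\le\sqrt s\le M$, where $M=260$~MeV. Our main result is
\begin{equation}
|\Delta E_L|\le\sup_{4m_\chi^2\le s\le M^2}L(s)\,\hat g_\mu(s)\,\hat g_N(s).
\label{main}
\end{equation}
Here $L(s)$ is the shift produced by a scalar of mass $\sqrt s$ with unit couplings. The functions $\hat g_\mu$ and $\hat g_N$ are the largest couplings that $a_\mu$ and $K_L$ decay allow for such a scalar. In other words, no invisible dark sector can produce a larger shift than the best single mediator. Table~\ref{tab} lists the numerical bounds. We derive them below, and then turn to states heavier than $M$.

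{\bf Lamb Shift:} In the non-relativistic limit, the exchanged states generate the potential
\begin{equation}
V(r)=-\int ds\,\rho_{\mu N}(s)\,\frac{e^{-\sqrt s\,r}}{4\pi r}.
\label{V}
\end{equation}
Let $a$ be the Bohr radius, with $1/a=0.6930$~MeV. The radial wave functions satisfy
\begin{equation}
R_{2S}^2-R_{2P}^2=\frac{1}{2a^3}\left(1-\frac ra+\frac{r^2}{6a^2}\right)e^{-r/a}.
\label{wf}
\end{equation}
First-order perturbation theory then gives
\begin{align}
\Delta E_L&=-\int ds\,\rho_{\mu N}(s)\,L(s),\nonumber\\
L(s)&=\frac{1}{8\pi a}\frac{x^2}{(1+x)^4},\qquad x=a\sqrt s,
\label{L}
\end{align}
up to relative corrections of order $\alpha$ and $r_p/a$. We will use $L\le1/(128\pi a)$ and $L\le1/(8\pi a^3s)$.

{\bf Muon Anomalous Magnetic Moment:} The vertex correction is linear in the dark two-point function. It is therefore the one-scalar result~\cite{JW} integrated over the spectrum:
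\begin{align}
\Delta a_\mu&=\int ds\,\rho_{\mu\mu}(s)\,A(s),\qquad A=\frac{I(s/m_\mu^2)}{8\pi^2},\nonumber\\
I(u)&=\int_0^1dz\,\frac{(1-z)^2(1+z)}{(1-z)^2+uz}.
\label{A}
\end{align}
The integrand shows that $A$ is positive and decreasing, and that $sA$ is increasing. For $u\le4$,
\begin{align}
I(u)={}&\tfrac32-u+\tfrac12u(u-3)\ln u\nonumber\\
&-(1-u)\sqrt{u(4-u)}\,\arccos(\sqrt u/2).
\end{align}
Any other states created by ${\cal O}_\mu$ also contribute positively. We assume that no unrelated new physics cancels these terms, and impose the $2\sigma$ limit $\bar a=1.64\times10^{-9}$. This gives
\begin{equation}
\int ds\,\frac{\rho_{\mu\mu}}{\hat g_\mu^2}\le1,\qquad\hat g_\mu^2(s)=\frac{\bar a}{A(s)}.
\label{gmu}
\end{equation}

{\bf Kaon Decay Rate:} We follow the method of Ref.~\cite{LS}. At leading order in chiral perturbation theory, the weak interaction mixes kaons and pions through a term $\epsilon\,\partial K\!\cdot\!\partial\pi$. For $K^+\pi^+$ the coefficient is $\epsilon=\epsilon_+$, and for $K_L\pi^0$ it is $\epsilon=-\epsilon_L$, where
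\begin{equation}
\epsilon_+=2F^2(G_8+\tfrac23G_{27}),\quad\epsilon_L=2F^2(G_8-G_{27}).
\end{equation}
Here $F=92.2$~MeV and $|G_{8,27}|=1.80\times10^{-6}\,g_{8,27}~{\rm GeV}^{-2}$. Fits to $K\to\pi\pi$ give $g_{27}=0.285$, with $g_8=5.0$ at leading order and $g_8=3.6$ at the next order~\cite{Cirigliano}. We use the smaller value, which gives the weaker bound, and set $|\epsilon_L|=1.0\times10^{-7}$. The so-called weak mass term is expected to be small~\cite{LS,Delaunay25}. We neglect it here and lift this assumption below.

Write $\phi_{g,q}=c_{g,q}{\cal O}$. The strong chiral Lagrangian has an overall factor $F^2\propto\Lambda_{\rm QCD}^2$. The weak one has a factor $\Lambda_{\rm QCD}^4$, up to small corrections from the running of the Wilson coefficients. The terms quadratic in $K=K_L$ and $\pi=\pi^0$ are thus
\begin{align}
{\cal L}_2={}&\frac{1+2\phi_g}{2}\sum_{P=K,\pi}\left[(\partial P)^2-(m_P^2+\delta m_P^2)P^2\right]\nonumber\\
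&+\epsilon\,(1+4\phi_g)\,\partial K\!\cdot\!\partial\pi,
\end{align}
with $\delta m_\pi^2=m_\pi^2(\phi_g+\phi_q)$ and $\delta m_K^2=m_K^2\phi_g+\frac12m_\pi^2\phi_q$. The constant mixing is removed by
\begin{equation}
K\to K+\frac{\epsilon\,m_\pi^2\,\pi}{m_K^2-m_\pi^2},\quad\pi\to\pi-\frac{\epsilon\,m_K^2\,K}{m_K^2-m_\pi^2}.
\end{equation}
What remains is $2\epsilon\phi_g\,\partial K\!\cdot\!\partial\pi+\epsilon\phi_q\bar m^2K\pi$, where
\begin{equation}
\bar m^2=m_\pi^2\,\frac{m_K^2-m_\pi^2/2}{m_K^2-m_\pi^2}=1.89\times10^4~{\rm MeV}^2.
\end{equation}
The charged mesons work in the same way. Using Eq.~(\ref{ON}), the amplitude to emit a dark state $n$ of mass $\sqrt s$ is $\epsilon\,\xi(s)\langle n|{\cal O}_N|0\rangle$, with
\begin{equation}
\xi(s)=\frac{c_g(m_K^2+m_\pi^2-s)+c_q\bar m^2}{c_g(m_N-\sigma_{\pi N}-\sigma_s)+c_q\sigma_{\pi N}}.
\label{xi}
\end{equation}

For $c_gc_q\ge0$, $\xi$ lies between its pure-gluon and pure-quark values. These happen to be close. With $\sigma_{\pi N}=59.1(3.5)$~MeV~\cite{Hoferichter}, the pure-quark value is about 320~MeV, and a smaller $\sigma_{\pi N}$ would raise it. Both values exceed
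\begin{equation}
\xi_0(s)=\frac{m_K^2+m_\pi^2-s}{m_N}\le283~{\rm MeV}.
\end{equation}
The branching ratio for $K_L\to\pi^0+$invisible therefore obeys
\begin{equation}
\frac{dB}{ds}\ge\kappa(s)\,\rho_{NN}(s),\qquad\kappa=\frac{\epsilon_L^2\,\xi_0^2\,p_\pi}{8\pi m_K^2\Gamma_L},
\label{kappa}
\end{equation}
where $p_\pi(s)$ is the pion momentum and $\Gamma_L=1.287\times10^{-14}$~MeV. The function $\kappa$ is decreasing. It equals $2.31$, $2.30$, $1.81$ and $0.81$ at $\sqrt s=0$, $18$, $135$ and $260$~MeV.

{\bf Missing Energy Search:} KOTO~\cite{KOTO} observed no events in its signal region. It set 90\% C.L. limits $B_{\rm lim}(s)$ on $K_L\to\pi^0X$ for invisible $X$ with mass up to 260~MeV. The pion is emitted isotropically, so the acceptance depends on the dark state only through $s$. The same empty signal region is used for every mass. Hence $B_{\rm lim}(s)$ is a fixed multiple of the single-event sensitivity (see also Ref.~\cite{Mescia}). Since event counts add, an arbitrary spectrum must satisfy $\int dB/B_{\rm lim}\le1$ at the same confidence level. With Eq.~(\ref{kappa}),
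\begin{equation}
\int_0^{M^2}\!ds\,\frac{\rho_{NN}}{\hat g_N^2}\le1,\qquad\hat g_N^2(s)=\frac{B_{\rm lim}(s)}{\kappa(s)}.
\label{gN}
\end{equation}
The limit quoted at 135~MeV is $1.6\times10^{-9}$. The mass dependence is published as a plot, and we adopt the following loose envelope as our input:
\begin{equation}
B_{\rm lim}=\begin{cases}2\times10^{-9},&\sqrt s\le135~{\rm MeV},\\10^{-7},&135~{\rm MeV}<\sqrt s\le M.\end{cases}
\label{env}
\end{equation}

{\bf The Bound:} Let $S$ be the right-hand side of Eq.~(\ref{main}). We apply Eq.~(\ref{pos}), then the Cauchy--Schwarz inequality, and then Eqs.~(\ref{gmu}) and (\ref{gN}):
\begin{align}
|\Delta E_L|&\le\int ds\,L\sqrt{\rho_{\mu\mu}\,\rho_{NN}}\nonumber\\
&\le S\int ds\,\sqrt{\frac{\rho_{\mu\mu}}{\hat g_\mu^2}}\sqrt{\frac{\rho_{NN}}{\hat g_N^2}}\nonumber\\
&\le S\left[\int ds\,\frac{\rho_{\mu\mu}}{\hat g_\mu^2}\int ds\,\frac{\rho_{NN}}{\hat g_N^2}\right]^{1/2}\le S.
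\label{proof}
\end{align}
This proves Eq.~(\ref{main}). A narrow scalar that decays to DM, with mass $\sqrt s$ and couplings $\hat g_\mu(s)$ and $\hat g_N(s)$, satisfies both constraints and gives $|\Delta E_L|=L\hat g_\mu\hat g_N$. So $S$ cannot be lowered on the basis of these two constraints.

To find the supremum, write $L^2/(A\kappa)=(sL^2)/(sA\,\kappa)$, and recall that $sA$ increases. From Eq.~(\ref{L}),
\begin{equation}
\frac{d\ln(sL^2)}{d\ln s}=\frac{3-x}{1+x}.
\end{equation}
This is at most $-1/5$ for $x\ge4$, and at most $-3/5$ for $x\ge9$. From Eq.~(\ref{kappa}),
\begin{equation}
-\frac{d\ln\kappa}{d\ln s}=\frac{2s}{m_K^2+m_\pi^2-s}+\sum_\pm\frac{s/2}{(m_K\pm m_\pi)^2-s}.
\end{equation}
This is below $10^{-3}$ for $x\le9$, and below $0.26$ for $\sqrt s\le135$~MeV. Hence $L\hat g_\mu\hat g_N$ decreases from $x=4$, or $\sqrt s=2.8$~MeV, up to 135~MeV.

Above 135~MeV, we evaluate the decreasing function $L\hat g_\mu$ at 135~MeV and $\hat g_N$ at $M$. The factors are $7.1\times10^{-7}$~MeV, $5.6\times10^{-4}$ and $3.5\times10^{-4}$. Their product, $1.4\times10^{-4}$~meV, is smaller than every entry of Table~\ref{tab}.

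The last three DM rows of the table are therefore the threshold values at $\sqrt s=5$, $10$ and $18$~MeV, where $I=1.372$, $1.269$ and $1.134$. For the first row we use $L\le1/(128\pi a)$ on $x\le4$, with $\hat g_\mu$ and $\hat g_N$ taken at $x=4$. In particular,
\begin{equation}
|\Delta E_L|<3.6\times10^{-4}~{\rm meV}\qquad(m_\chi\ge9~{\rm MeV}).
\label{number}
\end{equation}

The bounds scale as $\sqrt{\bar a\,B_{\rm lim}}/|\epsilon_L\xi|$. Taking KOTO's limit at 95\% C.L. multiplies them by $1.14$. Using the older data-driven prediction for $a_\mu$~\cite{WP20} multiplies them by $1.5$. The main theoretical uncertainty is the leading-order kaon amplitude. It would have to be too large by a factor of 75 for Eq.~(\ref{number}) to weaken to Eq.~(\ref{direct}).

{\bf Heavier States:} States above $M$ generate a force whose range is below $0.76$~fm, less than the proton radius. Define $C_>=\int_{M^2}^\infty ds\,\rho_{NN}/s$. Since $sA$ increases and $M^2A(M^2)=188~{\rm MeV}^2$, we have $\int_{M^2}^\infty ds\,\rho_{\mu\mu}/s\le\bar a/(188~{\rm MeV}^2)$. Using $L\le1/(8\pi a^3s)$ and repeating the steps of Eq.~(\ref{proof}), we find
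\begin{equation}
|\Delta E_L^>|\le4.0\times10^{-4}~{\rm meV}\times(100~{\rm GeV})\sqrt{C_>}\,.
\label{tail}
\end{equation}
The two mass ranges share the budget $\bar a$, so the bounds (\ref{number}) and (\ref{tail}) add in quadrature.

As an example, take a contact interaction ${\cal O}_N=G_N\bar\chi\chi$ that holds up to $\sqrt s=\Lambda$. Then $\rho_{NN}=G_N^2s\beta^3/8\pi^2$, with $\beta^2=1-4m_\chi^2/s$. We insert $s\beta^3\ge s-6m_\chi^2$ and $\kappa\ge1.81$ in Eq.~(\ref{gN}), and integrate up to 135~MeV. For $m_\chi\le20$~MeV this gives $|G_N|<2.7\times10^{-8}~{\rm MeV}^{-2}$. The continuum up to $\Lambda$ has $C_>\le G_N^2\Lambda^2/8\pi^2$, so it contributes
\begin{equation}
|\Delta E_L^>|<1.3\times10^{-4}~{\rm meV}\times\frac{\Lambda}{1~{\rm GeV}}.
\end{equation}
Raising the cutoff to the hadronic scale thus changes Eq.~(\ref{number}) very little. A large shift would require $\rho_{NN}$ to rise far above this continuum, as it does at the pole of a heavy mediator.

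{\bf The Two-Mediator Model:} We now apply these results to Ref.~\cite{PS}. Summing the DM loops gives the Euclidean propagator matrix of $(X,X')$,
\begin{equation}
D^{-1}(Q^2)=ZQ^2+{\cal M}^2+{\bf y}{\bf y}^T\,\Sigma(Q^2),
\end{equation}
where ${\bf y}=(y,y')$ and $\Sigma$ is the $\chi$ loop. Because $\Sigma$ diverges, the symmetric matrices $Z$ and ${\cal M}^2$ must have off-diagonal entries. These mixings are free parameters. On the DM cut,
\begin{equation}
\rho_{\mu N}=\frac{s\beta^3}{8\pi^2}\,{\rm Re}\,(F_\mu F_N^*),
\end{equation}
with $F_\mu=g(D{\bf y})_1$ and $F_N=g'(D{\bf y})_2$ evaluated at $Q^2=-s-i0$.

For small mixing and $s\ll m_X^2,m_{X'}^2$, these form factors become the constants $G_\mu=gy/m_X^2$ and $G_N=g'y'/m_{X'}^2$. Equation~(\ref{V}) then reduces to
\begin{equation}
V(r)=-\frac{3G_\mu G_N\,m_\chi^2}{4\pi^3r^3}\,K_2(2m_\chi r),
\end{equation}
which is the potential of Ref.~\cite{PS}. It is valid only for $r\gg1/m_X\approx8$~fm, but that reference integrates it down to a cutoff $r_0\sim1/\Lambda_{\rm QCD}$. The integral is dominated by $r\sim r_0$ and gives
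\begin{equation}
\Delta E_L\simeq-\frac{1}{8\pi a^3}\,\frac{3G_\mu G_N}{4\pi^2r_0^2}.
\end{equation}
This is the first-order effect of a mass mixing $|{\cal M}^2_{12}|=3yy'/(4\pi^2r_0^2)$. At the benchmark, a shift of $-0.307$~meV needs $1/r_0\approx590$~MeV, or $|{\cal M}^2_{12}|\approx6.5\times10^3~{\rm MeV}^2$. This is almost six times $m_Xm_{X'}$, so the mass matrix would have a negative eigenvalue.

No choice of mixing repairs this. Define the masses by $D_{11}(0)=1/m_X^2$ and $D_{22}(0)=1/m_{X'}^2$, which keeps the low-energy muon--muon and nucleon--nucleon forces at their benchmark strengths. Then $\int ds\,\rho_{\mu\mu}/s\le g^2/m_X^2$ and $\int ds\,\rho_{NN}/s\le g'^2/m_{X'}^2$. Positivity and $L\le1/(8\pi a^3s)$ bound the shift from the entire spectrum by
\begin{equation}
\frac{|gg'|}{8\pi a^3\,m_Xm_{X'}}=0.053~{\rm meV}.
\label{bench}
\end{equation}
This uses no experimental constraint and no assumption about the origin of the nucleon coupling.

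With the portal of Eq.~(\ref{portal}), the benchmark also predicts $B(K_L\to\pi^0\chi\bar\chi)\gtrsim2\times10^{-4}$, five orders of magnitude above KOTO's limit. More generally, let both mass eigenstates lie between $2m_\chi$ and 135~MeV, with arbitrary mixing and $|{\bf y}|\le1$ for canonically normalized fields. At leading order in ${\bf y}$, the two peaks carry a total weight $g'^2$, so Eq.~(\ref{gN}) gives $g'^2\le1.1\times10^{-9}$. For $s>M^2$ we have $|F_N|\le|g'|/(0.73\,s)$. It follows that $C_><4\times10^{-16}~{\rm MeV}^{-2}$, and Eq.~(\ref{tail}) is below $10^{-6}$~meV. For $m_\chi\ge9$~MeV, Eq.~(\ref{number}) therefore bounds the \emph{total} shift in this whole parameter region.

{\bf Flavor-Violating Couplings:} The $K_L$ amplitude could be canceled by a direct coupling of the dark sector to $\bar sd$, or by a large weak mass term. Both are pure $\Delta I=1/2$ effects. Only $\Delta I=3/2$ terms break the isospin relation between the charged and neutral modes~\cite{He}. We use this fact to eliminate all such contributions at once.

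In the isospin limit, the amplitudes are matrix elements of
\begin{align}
{\cal A}_+&=\epsilon_+\xi\,{\cal O}_N+{\cal F}_1+i{\cal F}_2,\nonumber\\
{\cal A}_L&=-(\epsilon_L\xi\,{\cal O}_N+{\cal F}_1).
\end{align}
The Hermitian dark operators ${\cal F}_{1,2}$, whose real coefficients may depend on $s$, contain all additional $\Delta I=1/2$ terms. Let $\|{\cal A}\|^2$ be the spectral density of ${\cal A}$ integrated over $\sqrt s\le100$~MeV. The spectral matrix is real and symmetric, so
\begin{equation}
\|{\cal A}_+\|^2=\|\epsilon_+\xi\,{\cal O}_N+{\cal F}_1\|^2+\|{\cal F}_2\|^2.
\end{equation}
The triangle inequality now gives
\begin{equation}
|\epsilon_+-\epsilon_L|\;\|\xi\,{\cal O}_N\|\le\|{\cal A}_+\|+\|{\cal A}_L\|,
\label{tri}
\end{equation}
where $|\epsilon_+-\epsilon_L|=\frac{10}{3}F^2|G_{27}|=1.45\times10^{-8}$. Both $G_8$ and ${\cal F}_{1,2}$ have dropped out.

NA62 observed 51 candidates for $K^+\to\pi^++$invisible in its 2016--2022 data~\cite{NA62}. Without any background subtraction, the mean signal is then below 62 events at 90\% C.L. For the peak limits from the same data~\cite{NA62X}, we adopt the envelope $10^{-10}$ below 100~MeV. A 90\% C.L. CL$_s$ limit corresponds to at least $2.3$ events. For any spectrum in this range, the branching ratio is thus below $62\times10^{-10}/2.3=2.7\times10^{-9}$.

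In the same range, $p_\pi/(8\pi m_K^2\Gamma)$ exceeds $6.6\times10^8~{\rm MeV}^{-2}$ for $K^+$ and $2.7\times10^9~{\rm MeV}^{-2}$ for $K_L$. Therefore $\|{\cal A}_+\|<2.03\times10^{-9}$~MeV and $\|{\cal A}_L\|<0.87\times10^{-9}$~MeV. With $\xi>269$~MeV, Eq.~(\ref{tri}) gives $\|{\cal O}_N\|<7.5\times10^{-4}$. The steps of Eq.~(\ref{proof}) then show that states between 18 and 100~MeV contribute
\begin{equation}
|\Delta E_L|\le\|{\cal O}_N\|\,\sup\,(L\hat g_\mu)<0.009~{\rm meV}.
\label{robust}
\end{equation}
This is still a factor of three below Eq.~(\ref{direct}). It is less precise than Eq.~(\ref{number}), because the neglected isospin breaking matters more for the small $\Delta I=3/2$ amplitude.

{\bf Other Muonic Atoms:} Consider a light nucleus with charge $Z$ and ${\cal N}$ nucleons. By Eq.~(\ref{wf}), the difference of the $2S$ and $2P$ densities is nowhere larger in magnitude than $|\psi_{2S}(0)|^2$. A Yukawa potential $e^{-\sqrt s\,r}/4\pi r$ has volume integral $1/s$, and smearing it over the nucleus does not change this. Hence $L$ can be replaced by its upper bound ${\cal N}|\psi_{2S}(0)|^2/s$.

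The finite-size shift is $\frac{2\pi}{3}Z\alpha|\psi_{2S}(0)|^2r^2$, so the wave function cancels in the bias of the squared charge radius. For $m_\chi\ge9$~MeV, states below $M$ give
\begin{equation}
|\delta r^2|\le\frac{3{\cal N}}{2\pi Z\alpha}\,\sup\frac{\hat g_\mu\hat g_N}{s}<\frac{{\cal N}}{Z}\times8\times10^{-5}~{\rm fm}^2.
\end{equation}
The present errors on $r^2$ are $7\times10^{-4}~{\rm fm}^2$ for the proton, and more than $3\times10^{-3}~{\rm fm}^2$ for the deuteron, $^3$He and $^4$He~\cite{Pachucki}.

\section{Conclusions}

We have shown that the force from an invisible dark sector in a muonic atom is no stronger than that of a single mediator saturating the limits from $a_\mu$ and $K_L\to\pi^0+$invisible. For states below 260~MeV, the resulting bound is stronger than the spectroscopic one for every DM mass, and 75 times stronger for $m_\chi\ge9$~MeV. For $m_\chi\ge2.5$~MeV, the possible bias in the muonic proton radius is smaller than its present error. This covers thermal relics that annihilate to neutrinos, which cosmology requires to be heavier than a few MeV~\cite{Sabti}. The shift reported in Ref.~\cite{PS} comes from applying the contact approximation at distances where it fails, and the full model cannot reproduce it at the benchmark point.

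The inequality~(\ref{main}) is exact in the dark couplings, but the numbers rest on further assumptions. They use the leading-order kaon amplitude, the envelopes adopted for the published limits, and the absence of cancellations in $a_\mu$. They apply to scalar, isospin-symmetric portals. Couplings $c_g$ and $c_q$ of opposite sign, or additional couplings to strange quarks or $W$ bosons, can be tuned to make $\xi$ small, and the bounds then weaken as $1/|\xi|$. Mediators that decay visibly, or that are heavier than 260~MeV, are not limited by Eq.~(\ref{gN}). For them Eq.~(\ref{direct}) remains the relevant constraint. Equation~(\ref{bench}) depends on none of these assumptions.

Upcoming data will tighten the result. KOTO aims at a sensitivity below $10^{-10}$~\cite{KOTO}, and the bound falls as the square root of its limit. Conversely, a future disagreement between muonic and electronic radii larger than the entries of Table~\ref{tab} could not be attributed to the exchange of light DM through these portals.

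\end{document}
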